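\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma_{d,p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal constants in nonlocal Hardy and CKN inequalities]{Optimal constants in nonlocal nonconvex Hardy and Caffarelli-Kohn-Nirenberg inequalities}
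\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Squassina showed that, up to an additive remainder, the Dirichlet energy in the Hardy and Caffarelli-Kohn-Nirenberg inequalities can be replaced by a nonlocal nonconvex energy depending on a threshold $\delta$. We find the optimal constant in front of this energy in each of their four Hardy inequalities, and prove that the inequalities hold with it for every $\delta>0$. For $p\ne d$ we also remove the assumption on the support and reduce the remainder. For the Caffarelli-Kohn-Nirenberg inequalities with power weights, we remove the restriction $1<p<d$ and identify the infimum of the admissible constants.
\end{abstract}
\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Many applications of the {\em Hardy inequality} depend on the exact value of its constant. For $p\ge1$ with $p\neq d$, the inequality reads
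\begin{equation}\label{classical-H}
\int_{\R^d}\frac{|v|^p}{|x|^p}\,dx\le\Big|\frac{p}{d-p}\Big|^p\int_{\R^d}|\nabla v|^p\,dx,\qquad v\in C^1_c(\R^d\setminus\{0\}),
\end{equation}
and the constant is optimal. When $p=d\ge2$, a logarithm enters the weight and the optimal constant is $(d/(d-1))^d$. The {\em Caffarelli-Kohn-Nirenberg inequalities} \cite{CKN} extend \eqref{classical-H}. Let $p,q\ge1$, $\tau>0$, $0<a\le1$ and $\alpha,\beta,\gamma,\sigma\in\R$ satisfy
\begin{equation}\label{param}
\frac1\tau+\frac\gamma d=a\Big(\frac1p+\frac{\alpha-1}d\Big)+(1-a)\Big(\frac1q+\frac\beta d\Big),\quad \gamma=a\sigma+(1-a)\beta,\quad 0\le\alpha-\sigma\le1 .
\end{equation}
We denote by $S\in(0,\infty]$ the best constant in
\begin{equation}\label{classical-CKN}
\||x|^\gamma v\|_{L^\tau}\le S\,\||x|^\alpha\nabla v\|_{L^p}^a\,\||x|^\beta v\|_{L^q}^{1-a},\qquad v\in C^1_c(\R^d\setminus\{0\}).
\end{equation}
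It is finite if $1/\tau+\gamma/d\ne0$, see \cite{CKN} and \cite[Proposition 1.1]{NS}.

\medskip
For the fractional Sobolev seminorms, which are nonlocal but convex, the optimal Hardy constant was computed by Frank and Seiringer \cite{FrS}. We are concerned with the nonconvex energy
$$
I_\delta(u):=\iint_{\{|u(x)-u(y)|>\delta\}}\frac{\delta^p}{|x-y|^{d+p}}\,dx\,dy,\qquad\delta>0,
$$
used by Nguyen \cite{Ng06} and Bourgain and Nguyen \cite{BN} to characterize Sobolev spaces; see \cite{NgSurvey} for a survey. Set
$$
K_{d,p}:=\frac1p\int_{\mS^{d-1}}|\xi_1|^p\,d\xi,\qquad \kappa_p:=\int_1^2\frac{dt}{t^p}<1,\qquad \G:=\kappa_pK_{d,p}.
$$
As $\delta\to0$, one has $I_\delta(u)\to K_{d,p}\int|\nabla u|^p$ for $u\in C^1_c(\R^d)$. The $\Gamma$-limit is strictly smaller \cite{NgDuke}, and Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP} proved that it equals $\G\int|\nabla u|^p$.

For fixed $\delta$, Nguyen \cite{Ng11} established a Poincar\'e inequality for $I_\delta$. From it, Nguyen and Squassina \cite[Theorem 1.1]{NS} derived
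\begin{equation}\label{NS-H}
\int_{\R^d}\frac{|u|^p}{|x|^p}\,dx\le C\big(I_\delta(u)+R^{d-p}\delta^p\big)
\end{equation}
if either $p<d$ and $\supp u\subset B_R$, or $p>d$ and $\supp u\subset\R^d\setminus B_R$, together with two logarithmic inequalities for $p=d$. Here $B_R=\{|x|<R\}$. Nguyen's Poincar\'e inequality has recently been refined and extended by Dai, Yang, Yuan and Zhao \cite{DYYZ}, Picenni \cite{Pic}, and Dai, Hyt\"onen, Yang, Yuan and Zhao \cite{DHYYZ}. These works determine the range of parameters for which such inequalities hold, but not their best constants. To our knowledge, the best constant in front of $I_\delta$ in \eqref{NS-H} was not known for any $d$ and $p$. Our first result gives it in all cases.

\begin{theorem}[Optimal Hardy inequality]\label{thm-H}
Let $d\ge1$, $p\ge1$, $\delta>0$, $0<r<R$, and let $u:\R^d\to\R$ be measurable. The following assertions hold with a constant $C$ depending only on $d$ and $p$.
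\begin{enumerate}
\item[i)] If $p\neq d$, then
$$
\int_{\{|u|>\delta\}}\frac{|u|^p}{|x|^p}\,dx\le\frac1{\G}\Big|\frac p{d-p}\Big|^pI_\delta(u)+C\delta^p\int_{\{|u|>\delta\}}\frac{dx}{|x|^p}.
$$
\item[ii)] If $p=d\ge2$ and $\supp u\subset B_R$, then
$$
\int_{B_R\setminus B_r}\frac{|u|^d}{|x|^d\ln^d(2R/|x|)}\,dx\le\frac1{\Gamma_{d,d}}\Big(\frac d{d-1}\Big)^dI_\delta(u)+C\ln(2R/r)\,\delta^d.
$$
\item[iii)] If $p=d\ge2$ and $\supp u\subset\R^d\setminus B_r$, then
$$
\int_{B_R\setminus B_r}\frac{|u|^d}{|x|^d\ln^d(2|x|/r)}\,dx\le\frac1{\Gamma_{d,d}}\Big(\frac d{d-1}\Big)^dI_\delta(u)+C\ln(2R/r)\,\delta^d.
$$
\end{enumerate}
In each case the assertion becomes false, for every choice of $C$, if the coefficient of $I_\delta(u)$ is decreased.
\end{theorem}

Adding the integral over $\{0<|u|\le\delta\}$ to assertion $i)$, one recovers both cases of \eqref{NS-H}, now with the optimal coefficient of $I_\delta(u)$. Thus all four inequalities of \cite[Theorem 1.1]{NS} hold with optimal leading constants, and the form of their remainders is unchanged. For $p=2\ne d$ the constant is $16/((d-2)^2|B_1|)$, twice the value suggested by the pointwise limit of $I_\delta$. The remainder in $i)$ cannot be dropped, see Remark~\ref{rem-tower}.

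\medskip
We turn to the Caffarelli-Kohn-Nirenberg inequalities. Put
$$
\widehat I_\delta(u,\alpha):=\iint_{\{|u(x)-u(y)|>\delta,\ |x-y|<|x|/2\}}\frac{\delta^p|x|^{p\alpha}}{|x-y|^{d+p}}\,dx\,dy.
$$
The energy $I_\delta(u,\alpha)$ of \cite{NS} is the same integral without the constraint $|x-y|<|x|/2$. Hence $\widehat I_\delta(u,\alpha)\le I_\delta(u,\alpha)$.

\begin{theorem}[Optimal Caffarelli-Kohn-Nirenberg inequality]\label{thm-CKN}
Let $d\ge1$ and $p\ge 1$. Assume \eqref{param}, $S<\infty$, and
\begin{equation}\label{extra}
\frac1\tau>\frac{1-a}q .
\end{equation}
Let $\delta>0$, $0\le r<R\le\infty$, and let $u$ be measurable and vanish outside $\{r\le|x|\le R\}$. Then, for every $\eps>0$,
\begin{equation}\label{CKN}
\||x|^\gamma u\|_{L^\tau}\le S\left(\frac{1+\eps}{\G}\,\widehat I_\delta(u,\alpha)+C_\eps\delta^p\int_{\{r/2<|x|<2R\}}|x|^{p\alpha-p}\,dx\right)^{a/p}\||x|^\beta u\|_{L^q}^{1-a},
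\end{equation}
where $C_\eps$ does not depend on $u$, $\delta$, $r$, $R$. The factor $1+\eps$ cannot be replaced by a number less than $1$. If $-d/p<\alpha<1$, this optimality persists with $I_\delta(u,\alpha)$ in place of $\widehat I_\delta(u,\alpha)$.
\end{theorem}

With $\nu=d-p+p\alpha$, the integral in \eqref{CKN} is a multiple of $R^\nu$ if $\nu>0$ and $r=0$, and of $r^\nu$ if $\nu<0$ and $R=\infty$. These are the remainders in \cite[Theorem 1.2 i), ii)]{NS}, where $1<p<d$ is assumed. The case $p=1$, $d\ge2$ of Theorem~\ref{thm-CKN} contains the endpoint Sobolev inequality
$$
\|u\|_{L^{d/(d-1)}}\le\frac{1+\eps}{d\,|B_1|^{1/d}K_{d,1}\ln2}\,I_\delta(u)+C_\eps R^{d-1}\delta\qquad\mbox{if }\supp u\subset B_R.
$$

\begin{remark}
Condition \eqref{extra} follows from \eqref{param} if $a=1$ or $p<d$. If $1/\tau<(1-a)/q$, then \eqref{CKN} fails for any constants: take $u=\delta\one_B$ with $B$ a ball shrinking to a point other than $0$. We do not treat the case $1/\tau=(1-a)/q$ or the logarithmic inequalities of \cite[Theorem 1.2 iii), iv)]{NS}. We do not know whether $\eps=0$ is allowed in \eqref{CKN} in general.
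\end{remark}

We now describe the proofs. As in \cite{AGMP}, we reduce to $\delta=1$ and to integer-valued functions $U$, and we use monotone rearrangement on segments. The new point is that the losses at the two ends of a segment are paid for by the interactions of its endpoints. After integration this gives, for every $h>0$,
\begin{equation}\label{key}
\frac{\kappa_p}p\int_{\mS^{d-1}}\int_{\R^d}\frac{\big(|U(x+h\xi)-U(x)|-3\big)_+^p}{h^p}\,dx\,d\xi\le I_1(U).
\end{equation}
Estimates for truncated differences with unspecified constants were proved by a different method in \cite[Theorem 1.1]{DYYZ}; see also \cite{DHYYZ}. What we need from \eqref{key} is its constant. It allows us to construct a function close to $U$ whose Dirichlet energy is at most $I_1(U)/\G$, up to a remainder and a small relative error that may vary from point to point. For $p>1$ this error is absorbed by a remainder term in the classical Hardy inequality, of the kind found by Brezis and V\'azquez \cite{BV}. For $p=1$ no such term exists. We then apply the one-dimensional estimate along logarithmic spirals, where no relative error arises.

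Section~\ref{sec-H} contains the proof of the inequalities in Theorem~\ref{thm-H}, and Section~\ref{sec-CKN} that of \eqref{CKN}. The optimality statements are proved in Section~\ref{sec-opt}.

\section{Optimal Hardy inequality}\label{sec-H}

We shall repeatedly use the elementary bound
\begin{equation}\label{elem}
(y+z)^p\le(1+\eta)y^p+C_p\eta^{1-p}z^p\qquad\mbox{for }y,z\ge0,\ 0<\eta\le1.
\end{equation}
For a Borel function $f:[0,h]\to\Z$, set
$$
P(x,y):=\one_{\{|f(x)-f(y)|\ge2\}},\qquad E(f):=p\iint_{\{0<x<y<h\}}\frac{P(x,y)}{(y-x)^{1+p}}\,dx\,dy.
$$
We rely on the following rearrangement inequality \cite[Theorem 2.4]{AGMP}, which goes back to Garsia and Rodemich \cite{GR}: {\em if $f$ takes finitely many values, then $E(f)$ does not increase when $f$ is replaced by its nondecreasing rearrangement.}

\begin{lemma}\label{lem-1D}
Let $p\ge1$ and let $f:[0,h]\to\Z$ be Borel. If $m,M\in\Z$, $M\ge m+2$, and the measures $l_m:=|\{f\le m\}|$ and $l_M:=|\{f\ge M\}|$ are positive, then
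\begin{equation}\label{1D-a}
\kappa_p\frac{(M-m-1)^p}{h^{p-1}}\le E(f)+\frac12\int_{l_m}^h\frac{dt}{t^p}+\frac12\int_{l_M}^h\frac{dt}{t^p}.
\end{equation}
Moreover, one always has
\begin{equation}\label{1D-b}
\kappa_p\frac{\big(|f(h)-f(0)|-3\big)_+^p}{h^{p-1}}\le E(f)+\frac12\int_0^h\frac{P(0,t)+P(h-t,h)}{t^p}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $E(f)<\infty$. Truncating $f$ at the levels $m$ and $M$ does not increase $E(f)$. Put $l_k=|\{f=k\}|$ for $m<k<M$, and $x_k=\sum_{m\le i<k}l_i$. The rearrangement of the truncated function equals $k$ on $(x_k,x_{k+1})$, so
$$
E(f)\ge\sum_{k=m}^{M-2}\int_{x_k}^{x_{k+1}}\Big(\frac1{(x_{k+2}-x)^p}-\frac1{(h-x)^p}\Big)dx.
$$
All $l_k$ are positive, because the first vanishing one would make the term of index $k-1$ infinite. Let $G$ be a primitive of $t^{-p}$. It is concave and increasing, and $G(2l)-G(l)=\kappa_pl^{1-p}$. Therefore
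\begin{align*}
E(f)&\ge\sum_{k=m}^{M-1}G(l_k+l_{k+1})-\sum_{k=m+1}^{M-1}G(l_k)-G(h)\\
&\ge\sum_{k=m}^{M-1}\frac{G(2l_k)+G(2l_{k+1})}2-\sum_{k=m+1}^{M-1}G(l_k)-G(h)\\
&\ge\kappa_p\sum_{k=m+1}^{M-1}l_k^{1-p}+\frac{G(l_m)+G(l_M)}2-G(h).
\end{align*}
Since $\sum l_k\le h$, Jensen's inequality shows that the last sum is at least $(M-m-1)^ph^{1-p}$. This proves \eqref{1D-a}.

For \eqref{1D-b} we may assume, changing the sign of $f$ if necessary, that $f(h)-f(0)\ge4$. Take $m=f(0)+1$ and $M=f(h)-1$. Then $P(0,t)=1$ for all $t$ outside a set of measure $l_m$, and $P(h-t,h)=1$ for all $t$ outside a set of measure $l_M$. As $t^{-p}$ is decreasing,
$$
\int_0^h\frac{P(0,t)}{t^p}\,dt\ge\int_{l_m}^h\frac{dt}{t^p},\qquad\int_0^h\frac{P(h-t,h)}{t^p}\,dt\ge\int_{l_M}^h\frac{dt}{t^p}.
$$
If $l_ml_M=0$, the right-hand side of \eqref{1D-b} is infinite. Otherwise we apply \eqref{1D-a}.
\end{proof}

From now on, $U:\R^d\to\Z$ is a bounded Borel function and $\Omega:=\{U\ne0\}$. We introduce the energy densities
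$$
e_{\xi,h}(x):=\int_0^h\one_{\{|U(x+t\xi)-U(x)|\ge2\}}\frac{dt}{t^{1+p}},\qquad e_h:=\int_{\mS^{d-1}}e_{\xi,h}\,d\xi,\qquad e(x):=e_{|x|/2}(x).
$$
Thus $\int|x|^{p\alpha}e=\widehat I_1(U,\alpha)$. Integrals with no indicated domain or measure are Lebesgue integrals over $\R^d$. Fix $\varphi\in C^\infty_c(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi_H=H^{-d}\varphi(\cdot/H)$. For $\chi\ge0$, write $\chi^{[h]}(x):=\sup_{|y-x|\le h}\chi(y)$.

\begin{lemma}\label{lem-moll}
Let $\chi\ge0$ be bounded and upper semicontinuous, $H>0$, and $0<\eta\le1$. Then, with $C=C(d,p)$,
\begin{align}
\int\chi(x)\,\frac1{|B_H|}\int_{B_H}|U(x+z)-U(x)|^p\,dz\,dx&\le C\int\chi^{[H]}\big(H^pe_H+\one_\Omega\big),\label{moll-a}\\
\G\int\chi\,|\nabla(U*\varphi_H)|^p&\le\int\chi^{[2H]}\Big((1+C\eta)e_H+C\eta^{1-2p}H^{-p}\one_\Omega\Big).\label{moll-b}
\end{align}
\end{lemma}

\begin{proof}
Fix $\xi\in\mS^{d-1}$, and put $\Delta_tU=U(\cdot+t\xi)-U$ and $P_t=\one_{\{|\Delta_tU|\ge2\}}$. By \eqref{1D-b}, for all $x$ and $h$,
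$$
\kappa_p\frac{(|\Delta_hU(x)|-3)_+^p}{h^{p-1}}\le\int_0^h\Big(\frac p{t^{1+p}}\int_0^{h-t}P_t(x+y\xi)\,dy+\frac{P_t(x)+P_t(x+(h-t)\xi)}{2t^p}\Big)dt.
$$
For $0\le y\le h$ we have $\int\chi(x)P_t(x+y\xi)\,dx\le\int\chi^{[h]}P_t$. Since $p(h-t)+t\le ph$, it follows that
$$
\frac{\kappa_p}p\int\chi\,(|\Delta_hU|-3)_+^p\le h^p\int\chi^{[h]}e_{\xi,h}.
$$
The case $\chi=1$ yields \eqref{key}. As $\Delta_hU(x)=0$ unless $x$ or $x+h\xi$ lies in $\Omega$, \eqref{elem} gives
\begin{equation}\label{diff}
\frac{\kappa_p}p\int\chi\,|\Delta_hU|^p\le\int\chi^{[h]}\Big((1+\eta)h^pe_{\xi,h}+C\eta^{1-p}\one_\Omega\Big).
\end{equation}
Taking $\eta=1$ and averaging over $z=h\xi\in B_H$, we get \eqref{moll-a}.

Now let $h=\eta H$ and $w=h^{-1}\int_0^h\Delta_tU\,dt$. Then $\partial_\xi(U+w)=h^{-1}\Delta_hU$ in the sense of distributions, whence
$$
\partial_\xi(U*\varphi_H)=h^{-1}\Delta_hU*\varphi_H-w*\partial_\xi\varphi_H .
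$$
By Jensen's inequality and \eqref{diff},
\begin{align*}
\frac{\kappa_p}p\int\chi\,|h^{-1}\Delta_hU*\varphi_H|^p&\le\int\chi^{[2H]}\Big((1+\eta)e_{\xi,H}+C\eta^{1-2p}H^{-p}\one_\Omega\Big),\\
\int\chi\,|w*\partial_\xi\varphi_H|^p&\le \frac C{H^{p}}\int\chi^{[H]}|w|^p\le C\int\chi^{[2H]}\Big(\eta^pe_{\xi,H}+H^{-p}\one_\Omega\Big).
\end{align*}
We combine these bounds by \eqref{elem} and integrate in $\xi$. Since $\int_{\mS^{d-1}}|z\cdot\xi|^p\,d\xi=pK_{d,p}|z|^p$ for $z\in\R^d$, we obtain \eqref{moll-b}.
\end{proof}

We next let the radius of mollification vary. Let $\Sigma\subset\R^d$ be a finite set containing $0$, and $\rho(x):=\dist(x,\Sigma)\le|x|$. A positive, locally Lipschitz function $\omega$ on $\R^d\setminus\Sigma$ is called an {\em $L$-weight} if $\rho|\nabla\omega|\le L\omega$ a.e. Let $\bar\eta:(0,\infty)\to(0,1/16]$ be locally Lipschitz with $t|\bar\eta'(t)|\le L\bar\eta(t)$, and set $\eta:=\bar\eta\circ\rho$. For $j\in\Z$, define
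$$
\chi_j:=\big(1-|\log_2\rho-j|\big)_+,\qquad H_j:=2^j\bar\eta(2^j),\qquad \cR g:=\sum_{j\in\Z}\chi_j\,(g*\varphi_{H_j}),
$$
$$
\A_j:=\{2^{j-1}\le\rho\le2^{j+1}\},\qquad\A_j':=\{2^{j-2}<\rho<2^{j+2}\}.
$$
The $\chi_j$ form a partition of unity on $\R^d\setminus\Sigma$, with $\supp\chi_j\subset\A_j$ and $|\nabla\chi_j|\le C2^{-j}$. The value $\cR g(x)$ is an average of $g$ over the ball of center $x$ and radius $\rho(x)/8$, with respect to a probability density.

\begin{proposition}\label{pro-reg}
Let $\omega$ be an $L$-weight, $g\ge0$ measurable, and $v:=\cR U$. Then $v$ is locally Lipschitz in $\R^d\setminus\Sigma$ and, with $C=C(d,p,L)$,
\begin{align}
\G\int\omega|\nabla v|^p&\le\int\omega\Big((1+C\eta)e+C\eta^{-3p}\rho^{-p}\one_\Omega\Big),\label{reg-a}\\
\int\omega\rho^{-p}|U-v|^p&\le C\int\omega\big(\eta^pe+\rho^{-p}\one_\Omega\big),\label{reg-b}\\
\int\omega\,\cR g&\le\int(1+C\eta)\,\omega g.\label{reg-c}
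\end{align}
\end{proposition}

\begin{proof}
Since $2H_j\le2^{j-3}$, the points at distance at most $2H_j$ from $\A_j$ lie in $\A_j'$. On $\A_j'$, the function $\eta$ is comparable to $\bar\eta(2^j)$, and $H_j\le|x|/2$, so that $e_{H_j}\le e$. The gradient bounds on $\omega$ and $\chi_j$ give
\begin{equation}\label{sup}
(\omega\chi_j)^{[2H_j]}\le\omega\big(\chi_j+C\eta\one_{\A_j'}\big),\qquad(\omega\one_{\A_j})^{[2H_j]}\le C\omega\one_{\A_j'}.
\end{equation}
The sets $\A_j'$ have bounded overlap. Hence \eqref{reg-c} follows from $\int\omega\chi_j(g*\varphi_{H_j})\le\int(\omega\chi_j)^{[H_j]}g$.

Let $v_j=U*\varphi_{H_j}$. By \eqref{moll-a} and \eqref{sup},
\begin{equation}\label{reg-d}
\sum_j\int_{\A_j}\omega\rho^{-p}|U-v_j|^p\le C\int\omega\big(\eta^pe+\rho^{-p}\one_\Omega\big).
\end{equation}
This implies \eqref{reg-b}, because $|U-v|^p\le\sum_j\chi_j|U-v_j|^p$.

Finally, $\nabla v=\sum_j\chi_j\nabla v_j+\sum_j(v_j-U)\nabla\chi_j$. By \eqref{elem} and convexity,
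$$
|\nabla v|^p\le(1+\eta)\sum_j\chi_j|\nabla v_j|^p+C\eta^{1-p}\rho^{-p}\sum_j\one_{\A_j}|U-v_j|^p.
$$
Multiply by $\omega$ and integrate. To the $j$-th term of the first sum apply \eqref{moll-b}, with $\chi=\omega\chi_j$, $H=H_j$ and the number $\bar\eta(2^j)$ as parameter, and then \eqref{sup}. To the second sum apply \eqref{reg-d} with the $pL$-weight $\omega\eta^{1-p}$. This gives \eqref{reg-a}.
\end{proof}

The error $C\eta e$ in \eqref{reg-a} will be absorbed by the following form of the one-dimensional Hardy inequality.

\begin{lemma}\label{lem-room}
Let $p>1$, $p'=p/(p-1)$ and $0<\theta\le1$. There is $c\in(0,1/2]$, depending only on $p$ and $\theta$, with the following properties for all $T>0$ and all locally Lipschitz $f:(0,\infty)\to[0,\infty)$.
\begin{enumerate}
\item[a)] If $\psi=\min\{1,(T/t)^\theta\}$ and $\int_0^\infty f^pt^{-p}\,dt<\infty$, then
$$
\int_0^\infty(1+c\psi)\frac{f^p}{t^p}\,dt\le(p')^p\int_0^\infty(1-c\psi)|f'|^p\,dt+\int_0^T\frac{f^p}{t^p}\,dt.
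$$
\item[b)] If $\psi=(t/T)^\theta$ and $f=0$ near $0$, then
$$
\int_0^T(1+c\psi)\frac{f^p}{t^p}\,dt\le(p')^p\int_0^T(1-c\psi)|f'|^p\,dt.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\psi$ on $(0,\infty)$ in case $a)$, and $g=-\psi$ on $(0,T]$ in case $b)$. For $0<\lambda\le1/2$, put $w=1-\lambda^2\psi$ and $Y=(1+\lambda g)(p't)^{1-p}>0$. Young's inequality gives
$$
(Yf^p)'\le w|f'|^p+\big((p-1)w^{-1/(p-1)}Y^{p'}+Y'\big)f^p .
$$
Equivalently, $w|f'|^p\ge(Yf^p)'+V\,(p't)^{-p}f^p$, where, by Taylor's formula,
$$
V:=p(1+\lambda g)-(p-1)w^{-1/(p-1)}(1+\lambda g)^{p'}-\lambda p'tg'\ge1-C_1\lambda^2\psi-\lambda p'tg'
$$
with $C_1=C_1(p)$. Choose $\lambda$ with $(C_1+1)\lambda^2\le\min\{1,\lambda\theta\}$, and let $c=\lambda^2$. We have $-tg'=\theta\psi$, and hence $V\ge1+c\psi$, except on $(0,T)$ in case $a)$. There $g'=0$ and $V\ge(1+c\psi)-1$.

It remains to integrate. The boundary term at the right end is nonnegative. The one at the left end vanishes in case $b)$. In case $a)$ it tends to $0$ along a sequence, since the integrability of $f^pt^{-p}$ forces $\liminf_{t\to0}t^{1-p}f(t)^p=0$.
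\end{proof}

We can now prove the Hardy inequalities.

\medskip
\noindent{\bf Proof of the inequalities in Theorem~\ref{thm-H}.}
Since $I_\delta(u)=\delta^pI_1(u/\delta)$, we may take $\delta=1$. Replacing $u$ by $\min\{|u|,n\}$, $n\ge2$, does not increase the energy and does not change $\{|u|>1\}$. By monotone convergence, we may thus assume that $u$ is nonnegative, bounded and Borel. Define
\begin{equation}\label{def-U}
U:=(\lceil u\rceil-1)_+ .
\end{equation}
Then $U\le u\le U+1$ and $\Omega=\{u>1\}$. Moreover, $|U(x)-U(y)|\ge2$ implies $|u(x)-u(y)|>1$. Therefore
$$
\int e\le I_1(U)\le I_1(u).
$$
In the proof of $i)$ we set $Z:=\int_\Omega|x|^{-p}dx$ and assume, as we may, that $0<Z<\infty$. In Steps 1 and 2 we take $\Sigma=\{0\}$ and $\theta=\min\{1,p-1\}/(6p)$, and $c$ is given by Lemma~\ref{lem-room}. The letter $C$ stands for constants depending only on $d$ and $p$.

\medskip
\noindent$\bullet$ {\bf Step 1:} Proof of $i)$ for $p>1$.
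Let $0<\eta_0\le c/8$ and $\Lambda\ge1$ be constants to be chosen. Put
$$
t(x)=|x|^{\frac{p-d}{p-1}},\qquad T^{1-p}=\Lambda Z,\qquad\psi=\min\{1,(T/t)^\theta\},\qquad\eta=\eta_0\psi,\qquad v=\cR U.
$$
The function $\eta$ and all the weights used below satisfy the hypotheses of Proposition~\ref{pro-reg} with $L=L(d,p)$. Since $v^p\le\cR(U^p)$, \eqref{reg-c} shows that $\int v^p|x|^{-p}<\infty$. We apply Lemma~\ref{lem-room} $a)$ on almost every ray from the origin, parametrized by $t$, and integrate over the rays. With $\mathsf A=|p/(d-p)|^p$, this gives
\begin{equation}\label{s1-a}
\int(1+c\psi)\frac{v^p}{|x|^p}\le\mathsf A\int(1-c\psi)|\nabla v|^p+\int_{\{t\le T\}}\frac{v^p}{|x|^p}.
\end{equation}

Suppose that $t(x)\le T$, that is, $|x|^{d-p}\ge\Lambda Z$. If $\chi_j(x)\ne0$, then $H_j\ge\eta_0|x|/C$ and
$$
|\Omega\cap(x+B_{H_j})|\le C|x|^pZ\le C|x|^d/\Lambda.
$$
Thus $\cR\one_\Omega(x)\le C/(\eta_0^d\Lambda)$. By H\"older's inequality, $v^p\le(\cR\one_\Omega)^{p-1}\cR(U^p)$. Since $\psi=1$ on $\{t\le T\}$, \eqref{reg-c} yields
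\begin{equation}\label{s1-b}
\int_{\{t\le T\}}\frac{v^p}{|x|^p}\le C(\eta_0^d\Lambda)^{1-p}\int_\Omega\psi\frac{u^p}{|x|^p}.
\end{equation}

Next, $u\one_\Omega\le v+|U-v|+\one_\Omega$. From \eqref{elem} and $\eta_0\le c/8$ we get
$$
\Big(1+\frac c2\psi\Big)u^p\one_\Omega\le(1+c\psi)v^p+C\eta^{1-p}\big(|U-v|^p+\one_\Omega\big).
$$
Divide by $|x|^p$ and integrate. Use \eqref{s1-a} and \eqref{s1-b}, then \eqref{reg-a} with $\omega=1-c\psi$ and \eqref{reg-b} with $\omega=\eta^{1-p}$. The result is
$$
\int_\Omega\Big(1+\frac c2\psi\Big)\frac{u^p}{|x|^p}\le\frac{\mathsf A}{\G}\int(1-c\psi+C\eta_0\psi)\,e+C\int_\Omega\frac{\eta^{-3p}}{|x|^p}+C(\eta_0^d\Lambda)^{1-p}\int_\Omega\psi\frac{u^p}{|x|^p}.
$$
Fix $\eta_0$ so that $C\eta_0\le c$, and then $\Lambda$ so that $C(\eta_0^d\Lambda)^{1-p}\le c/2$. The last integral is finite and is absorbed by the left-hand side. Since $3p\theta<p-1$, we also have
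$$
\int_\Omega\frac{\psi^{-3p}}{|x|^p}\le Z+C\int_T^\infty\Big(\frac tT\Big)^{3p\theta}\frac{dt}{t^p}\le Z+CT^{1-p}\le C\Lambda Z.
$$
Assertion $i)$ follows for $p>1$.

\medskip
\noindent$\bullet$ {\bf Step 2:} Proof of $ii)$ and $iii)$.
Let $t(x)=\ln(2R/|x|)$ in case $ii)$, $t(x)=\ln(2|x|/r)$ in case $iii)$, and $T=\ln(2R/r)$. In both cases $u=0$ on $\{t<\ln2\}$, and $B_R\setminus B_r$ coincides with $D:=\{\ln2<t<T\}$ up to a null set. For $0<\eta_0\le c/8$, put
$$
\psi=\min\Big\{1,\Big(\frac{\max\{t,1/2\}}T\Big)^\theta\Big\},\qquad\eta=\eta_0\psi,\qquad\omega_0=\min\{1,\exp(T-t)\},\qquad v=\cR U.
$$
Proposition~\ref{pro-reg} again applies with $L=L(d)$. Since $\ln2-\ln(8/7)>1/2$, we have $v=0$ on $\{t\le1/2\}$. Lemma~\ref{lem-room} $b)$, applied on rays, therefore gives
$$
\int_D(1+c\psi)\frac{v^d}{|x|^dt^d}\le\mathsf A\int\omega_0(1-c\psi)|\nabla v|^d,\qquad\mathsf A=\Big(\frac d{d-1}\Big)^d.
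$$
By \eqref{elem}, $u^d\le(1+c\psi)v^d+C\eta^{1-d}(|U-v|^d+1)$. We use \eqref{reg-a} with $\omega=\omega_0(1-c\psi)$ and \eqref{reg-b} with $\omega=\omega_0\eta^{1-d}$, and obtain
$$
\int_D\frac{u^d}{|x|^dt^d}\le\frac{\mathsf A}{\Gamma_{d,d}}\int\omega_0(1-c\psi+C\eta_0\psi)\,e+C\eta_0^{-3d}\int_{\{t>\ln2\}}\frac{\omega_0\psi^{-3d}}{|x|^d}.
$$
Fix $\eta_0$ so that $C\eta_0\le c$. As $3d\theta=1/2$ and $T>\ln2$, the last integral is at most $|\mS^{d-1}|(2T+1)\le CT$. This proves $ii)$ and $iii)$.

\medskip
\noindent$\bullet$ {\bf Step 3:} Proof of $i)$ for $p=1$ and $d\ge2$.
Writing $x={\rm e}^t\zeta$, identify $\R^d\setminus\{0\}$ with the cylinder $\R\times\mS^{d-1}$. Give it the product metric, with volume element $dV$. If $x'={\rm e}^{t'}\zeta'$ and $\vartheta$ is the angle between $\zeta$ and $\zeta'$, then
\begin{equation}\label{kernel}
\frac{dx\,dx'}{|x-x'|^{d+1}}=\frac{{\rm e}^{(d-1)(t+t')/2}\,dV\,dV'}{\big(2\cosh(t-t')-2\cos\vartheta\big)^{(d+1)/2}}.
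\end{equation}
Let $\Phi_\ell$ be the geodesic flow on the unit tangent bundle of the cylinder. Write unit tangent vectors as $\xi=(\xi_1,\xi')$, where $\xi_1$ is the component along $\R$. On this bundle, regard $U$ as a function of the base point and define
$$
\lambda=(d-1)\xi_1,\qquad dm={\rm e}^{(d-1)t}\,dV\,d\xi,\qquad P_\ell=\one_{\{|U\circ\Phi_\ell-U|\ge2\}}.
$$
The flow preserves $\lambda$ and the Liouville measure $dV\,d\xi$, and $t\circ\Phi_\ell=t+\ell\xi_1$. Consequently,
\begin{equation}\label{flow}
\int F\circ\Phi_\ell\,dm=\int F\,{\rm e}^{-\lambda\ell}\,dm
\end{equation}
for nonnegative or integrable $F$. Since ${\rm e}^{(d-1)t}dV=dx/|x|$, it follows that
\begin{equation}\label{mZ}
m\big(\{U\circ\Phi_\ell\ne U\}\big)\le CZ\qquad\mbox{for }0<\ell\le1.
\end{equation}

Use geodesic polar coordinates $(\ell,\xi)$, $0<\ell<1$, for $x'$ around $x$. They are injective, as the injectivity radius is $\pi$. In these coordinates $t'-t=\ell\xi_1$, $\vartheta=\ell|\xi'|$ and $dV'=\ell^{d-1}(\sin\vartheta/\vartheta)^{d-2}d\ell\,d\xi$. Also $2\cosh(t-t')-2\cos\vartheta=\ell^2(1+O(\ell^2))$. Hence \eqref{kernel} and \eqref{mZ} give
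\begin{equation}\label{s3-a}
I_1(U)\ge\int_0^1\!\!\int P_\ell\,{\rm e}^{\lambda\ell/2}\Big(\frac1{\ell^2}-C\Big)dm\,d\ell\ge J-CZ,\qquad J:=\int_0^1\!\!\int P_\ell\,{\rm e}^{\lambda\ell/2}\,dm\,\frac{d\ell}{\ell^2}.
\end{equation}

On the other hand, \eqref{1D-b} applied on geodesic arcs of length $1$ shows that
\begin{equation}\label{s3-b}
\ln2\,\big(|U\circ\Phi_1-U|-3\big)_+\le\int_0^1\Big(\int_0^{1-\ell}P_\ell\circ\Phi_y\,dy+\frac\ell2\big(P_\ell+P_\ell\circ\Phi_{1-\ell}\big)\Big)\frac{d\ell}{\ell^2}.
\end{equation}
Multiply \eqref{s3-b} by $b:=\big(\int_0^1{\rm e}^{-\lambda y}dy\big)^{-1}$, which is positive, bounded and invariant under the flow, and integrate with respect to $m$. We have
\begin{align*}
\int_0^{1-\ell}{\rm e}^{-\lambda y}\,dy+\frac\ell2\big(1+{\rm e}^{-\lambda(1-\ell)}\big)&={\rm e}^{-\lambda(1-\ell)/2}\Big(\int_0^{1-\ell}\cosh\frac{\lambda y}2\,dy+\ell\cosh\frac{\lambda(1-\ell)}2\Big)\\
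&\le {\rm e}^{-\lambda(1-\ell)/2}\int_0^1\cosh\frac{\lambda y}2\,dy=\frac{{\rm e}^{\lambda\ell/2}}b .
\end{align*}
So, by \eqref{flow}, the right-hand side contributes at most $J$. Using \eqref{mZ} on the left-hand side, then \eqref{flow} and $b(1-{\rm e}^{-\lambda})=\lambda$, we find
$$
J+CZ\ge\ln2\int b\,\sgn(\lambda)\,(U-U\circ\Phi_1)\,dm=\ln2\int|\lambda|\,U\,dm=(d-1)\,\Gamma_{d,1}\int\frac U{|x|}\,dx.
$$
Together with \eqref{s3-a} and $u\le U+1$, this proves $i)$ for $p=1$. \qed

\section{Optimal Caffarelli-Kohn-Nirenberg inequality}\label{sec-CKN}

We need a local Sobolev inequality for all $p\ge1$. For $1<p<d$ it is a version of \cite[Corollary 3.1]{NS}, which originates in \cite{Ng11}, as does the use of the sharp maximal function in this context. The proof below does not rely on those results. For $p=1$ we adapt the argument of Gagliardo \cite{Gag}. We write $\Lambda Q$ for the cube concentric with $Q$ and $\Lambda$ times as large.

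\begin{lemma}\label{lem-Sob}
Let $1\le p\le s<\infty$ with $1/s\ge1/p-1/d$. There are an odd integer $\Lambda=\Lambda(d)$ and $C=C(d,p,s)$ such that, for every cube $Q$ of side $\ell$,
$$
\inf_{z\in\R}\Big(\frac1{|Q|}\int_Q|U-z|^s\Big)^{p/s}\le C\ell^{p-d}\int_{\Lambda Q}e_{\Lambda\ell}+C.
$$
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. Denote by $e^{(1)}_H$ the density $e_H$ formed with the exponent $1$ in place of $p$. Splitting the integral in $t$ at $t=y$ gives $e_H^{(1)}\le y^{p-1}e_H+C/y$ for all $y>0$, so that $e^{(1)}_H\le Ce_H^{1/p}$. Let $Q'$ be a cube of diameter $H$, and $U_{Q'}$ the mean of $U$ on $Q'$. Then \eqref{moll-a} with the exponent $1$ yields
\begin{equation}\label{Poinc}
\frac1{|Q'|}\int_{Q'}|U-U_{Q'}|\le CH^{1-d}\int_{\{\dist(\cdot,Q')\le H\}}e_H^{1/p}+C.
\end{equation}

Assume first that $p>1$ or $d=1$. For $\Lambda$ large and $x\in Q$, \eqref{Poinc} implies
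$$
U^\sharp(x):=\sup_{x\in Q'\subset Q}\frac1{|Q'|}\int_{Q'}|U-U_{Q'}|\le C\int_{\Lambda Q}\frac{e_\Lambda(y)^{1/p}}{|x-y|^{d-1}}\,dy+C.
$$
The integral operator on the right maps $L^p(\Lambda Q)$ into $L^s(Q)$. This is the Hardy-Littlewood-Sobolev inequality if $d\ge2$, and it is trivial if $d=1$. We conclude by the Fefferman-Stein inequality \cite{FeS} on a cube, $\|U-U_Q\|_{L^s(Q)}\le C\|U^\sharp\|_{L^s(Q)}$, which is obvious for $s=1$.

Now let $p=1$ and $d\ge2$. It suffices to treat $s=d/(d-1)$. Put $\mathcal E=1+\int_{\Lambda Q}e_\Lambda$. Subtracting an integer from $U$ and taking the absolute value does not increase the densities $e_{\xi,h}$. By \eqref{Poinc}, for $\Lambda$ large we may thus assume that $U\ge0$ and $\int_{dQ}U\le C\mathcal E$.

Given an orthonormal basis $\xi^1,\dots,\xi^d$, let $\widetilde Q$ be the cube concentric with $Q$, of side $h=\sqrt d$, with edges parallel to the $\xi^i$. Then $Q\subset\widetilde Q\subset dQ$. Let $f:[0,h]\to\Z$ be the restriction of $U$ to a segment crossing $\widetilde Q$ in the direction $\xi^i$, and let $m$ be an integer median of $f$. Thus $0\le m\le\frac2h\int_0^hf$ and $|\{f\le m\}|\ge h/2$. On this segment, set
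$$
F_i:=m+2+E(f)/\ln2.
$$
By \eqref{1D-a}, $|\{f\ge M\}|\le h\,4^{F_i-M}$ for all integers $M\ge F_i$. Integrating over the segments, we get
$$
\|(U-F_i)_+\|_{L^s(\widetilde Q)}\le C,\qquad\|F_i\|_{L^1(\widetilde Q)}\le C\mathcal E+C\int_{dQ}e_{\xi^i,h}.
$$
Each $F_i$ is constant in the direction $\xi^i$, so Gagliardo's inequality gives $\|\prod_iF_i^{1/d}\|_{L^s(\widetilde Q)}\le C\prod_i\|F_i\|_{L^1(\widetilde Q)}^{1/d}$. Since $U\le\prod_iF_i^{1/d}+\sum_i(U-F_i)_+$, we deduce that
$$
\|U\|_{L^s(Q)}\le C\mathcal E+C\sum_{i=1}^d\int_{dQ}e_{\xi^i,h}.
$$
Averaging over all orthonormal bases gives $\|U\|_{L^s(Q)}\le C\mathcal E$.
\end{proof}

\noindent{\bf Proof of \eqref{CKN}.}
As in Section~\ref{sec-H}, we may assume that $\delta=1$ and that $u$ is nonnegative, bounded and Borel, and we define $U$ by \eqref{def-U}. Put
$$
D=\{r/2<|x|<2R\},\qquad W=\int_D|x|^{p\alpha-p},\qquad d\mu=|x|^{p\alpha}e\,dx,\qquad I=\mu(\R^d)\le\widehat I_1(u,\alpha).
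$$
We may suppose that $W$ and $I$ are finite. Define $s$ by $1/\tau=a/s+(1-a)/q$. By \eqref{param} and \eqref{extra},
\begin{equation}\label{def-s}
\frac1s=\frac1p-\frac{1-(\alpha-\sigma)}d\qquad\mbox{and}\qquad p\le s<\infty.
\end{equation}
Up to a null set, $D$ is a disjoint union of annuli $\{r_i<|x|<c_ir_i\}$ with $2\le c_i\le4$, and $W$ is comparable to $\sum_ir_i^\nu$, where $\nu=d-p+p\alpha$. Since $\sigma s+d=\nu s/p$ and $s\ge p$, summing over these annuli gives
\begin{equation}\label{W}
\Big(\int_D|x|^{\sigma s}\Big)^{p/s}\le CW,\qquad\mbox{and, if $p<d$,}\qquad\sup_{z\in\R^d}\int_D\frac{|x|^{p\alpha}}{|x-z|^p}\,dx\le CW.
\end{equation}
In this proof $\eta$ is a small constant of the form $2^{-n}$. Constants denoted by $C$ do not depend on $\eta$, $u$, $r$, $R$.

\medskip
\noindent$\bullet$ {\bf Step 1:} Choice of $\Sigma$.
If $\alpha>\sigma$, let $\Sigma=\{0\}$. If $\alpha=\sigma$, then $p<d$ and $s$ is the critical Sobolev exponent. In the spirit of \cite{Lions}, we then single out the points where the energy concentrates. Call a dyadic cube $Q$ heavy if $\mu(Q)>\eta I$. As $\mu$ is finite and absolutely continuous, every heavy cube contains a minimal one. The minimal heavy cubes are disjoint, so there are at most $1/\eta$ of them. Let $\Sigma$ consist of their centers and of $0$. Then
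\begin{equation}\label{light}
\mu(Q)\le\eta I\qquad\mbox{for every dyadic cube $Q$ disjoint from $\Sigma$}.
\end{equation}
In both cases $\int_D|x|^{p\alpha}\rho^{-p}\le CW/\eta$, by \eqref{W}.

\medskip
\noindent$\bullet$ {\bf Step 2:} Estimate of $v:=\cR U$.
By \eqref{reg-a}, and by \eqref{reg-c} combined with $v^q\le\cR(U^q)$,
\begin{equation}\label{v-est}
\G\||x|^\alpha\nabla v\|_{L^p}^p\le(1+C\eta)I+C\eta^{-3p-1}W,\qquad\||x|^\beta v\|_{L^q}\le(1+C\eta)\||x|^\beta u\|_{L^q}.
\end{equation}
We claim that $v$ satisfies the inequality in \eqref{classical-CKN}. The functions $v\sum_{|j|\le k}\chi_j$ satisfy it, being Lipschitz with compact support in $\R^d\setminus\{0\}$. The gradient of the cutoff is bounded by $C/\rho$ and vanishes where $|\log_2\rho|<k$. Moreover $\int|x|^{p\alpha}\rho^{-p}v^p<\infty$, since $v$ is bounded and vanishes outside $D$. The claim follows on letting $k\to\infty$.

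\medskip
\noindent$\bullet$ {\bf Step 3:} Estimate of $u-v$.
Let $v_j=U*\varphi_{H_j}$, where now $H_j=\eta2^j$. Let $\mathcal Q_j$ be the family of dyadic cubes $Q$ of side $H_j$ that meet $\A_j$ and on which $U-v_j$ is not identically zero. Put $Q^*=3\Lambda Q$, with $\Lambda$ from Lemma~\ref{lem-Sob}. For $\eta$ small and $Q\in\mathcal Q_j$, we have $Q^*\subset\A_j'$ and $e_{3\Lambda H_j}\le e$ on $Q^*$. Also $Q\subset D$, because $3Q$ meets $\Omega$. The cubes $Q^*$, for $Q\in\mathcal Q_j$ and $j\in\Z$, have overlap bounded by a dimensional constant.

We have $\|U-v_j\|_{L^s(Q)}\le2\inf_z\|U-z\|_{L^s(3Q)}$, and $d+s-ds/p=s(\alpha-\sigma)$ by \eqref{def-s}. Hence Lemma~\ref{lem-Sob} gives, with $x_Q$ the center of $Q$,
$$
\int_Q|x|^{\sigma s}|U-v_j|^s\le C\Big(\frac{H_j}{|x_Q|}\Big)^{s(\alpha-\sigma)}\mu(Q^*)^{s/p}+C\int_Q|x|^{\sigma s}.
$$
Here $H_j/|x_Q|\le C\eta$. Since $|U-v|^s\le\sum_j\chi_j|U-v_j|^s$ and $|u-U|\le\one_D$ a.e., summation yields
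$$
\int|x|^{\sigma s}|u-v|^s\le C\eta^{s(\alpha-\sigma)}\,I\,\sup_Q\mu(Q^*)^{s/p-1}+C\int_D|x|^{\sigma s}.
$$
If $\alpha>\sigma$, we use $\mu(Q^*)\le I$. If $\alpha=\sigma$, then $s>p$ and $\mu(Q^*)\le C\eta I$ by \eqref{light}, because $Q^*$ is a union of $(3\Lambda)^d$ dyadic cubes disjoint from $\Sigma$. In either case, by \eqref{W}, there is $\theta>0$ depending only on the exponents such that
\begin{equation}\label{err}
\||x|^\sigma(u-v)\|_{L^s}^p\le C\big(\eta^\theta I+W\big).
\end{equation}

\medskip
\noindent$\bullet$ {\bf Step 4:} Conclusion.
By Step 2 and H\"older's inequality (note that $\tau\ge1$),
$$
\||x|^\gamma u\|_{L^\tau}\le S\||x|^\alpha\nabla v\|_{L^p}^a\||x|^\beta v\|_{L^q}^{1-a}+\||x|^\sigma(u-v)\|_{L^s}^a\||x|^\beta(u-v)\|_{L^q}^{1-a}.
$$
Inserting \eqref{v-est} and \eqref{err}, we get, for a suitable $C_\eta$,
$$
\||x|^\gamma u\|_{L^\tau}\le\Big(S(1+C\eta)+C\eta^{a\theta/p}\Big)\Big(\frac I{\G}+C_\eta W\Big)^{a/p}\||x|^\beta u\|_{L^q}^{1-a}.
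$$
Choosing $\eta$ small in terms of $\eps$ proves \eqref{CKN}. \qed

\section{Optimality of the constants}\label{sec-opt}

The test functions are staircases, as in the recovery families of \cite{AGMP}. Averaging over the position of the steps gives a short proof that also allows weights.

\begin{lemma}\label{lem-stair}
Let $p\ge1$, $\alpha\in\R$ and $v\in C^1_c(\R^d\setminus\{0\})$. There are functions $u_\delta$, vanishing where $v$ does, such that $|u_\delta-v|\le\delta$ and
$$
\limsup_{\delta\to0}\widehat I_\delta(u_\delta,\alpha)\le\G\int|x|^{p\alpha}|\nabla v|^p.
$$
If $-d/p<\alpha<1$, the same holds with $I_\delta(u_\delta,\alpha)$ in place of $\widehat I_\delta(u_\delta,\alpha)$.
\end{lemma}

\begin{proof}
For $0\le\theta<1$, let $u_{\delta,\theta}=\delta\lfloor v/\delta+\theta\rfloor$. Given $x$ and $y$, the set of $\theta$ for which $|u_{\delta,\theta}(x)-u_{\delta,\theta}(y)|>\delta$ has measure $\phi(|v(x)-v(y)|/\delta)$, where $\phi(t)=\min\{(t-1)_+,1\}$. Let $N\subset\R^d\setminus\{0\}$ be a compact neighborhood of $\supp v$. A pair with $x\notin N$ contributes only if $y\in\supp v$. Such pairs give $O(\delta^p)$ in $\widehat I_\delta$, and also in $I_\delta$ if $-d/p<\alpha<1$. The average of the energy over $\theta$ is therefore at most
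$$
\int_N|x|^{p\alpha}\int_{\R^d}\phi\Big(\frac{|v(x+\delta z)-v(x)|}\delta\Big)\frac{dz}{|z|^{d+p}}\,dx+O(\delta^p).
$$
The integrand vanishes if $|z|\,\|\nabla v\|_{L^\infty}\le1$, so dominated convergence applies. Since $\int_0^\infty\phi(t)t^{-1-p}dt=\kappa_p/p$, the limit is $\G\int|x|^{p\alpha}|\nabla v|^p$. For each $\delta$, choose $\theta$ for which the energy does not exceed its average.
\end{proof}

\noindent{\bf Proof of the optimality in Theorems~\ref{thm-H} and \ref{thm-CKN}.}
Suppose that assertion $i)$ of Theorem~\ref{thm-H} holds with a coefficient $A$ in front of $I_\delta(u)$ and some $C$. Apply it to the functions $u_\delta$ of Lemma~\ref{lem-stair}, with $\alpha=0$. The remainder is $O(\delta^p)$, so letting $\delta\to0$ gives
$$
\int\frac{|v|^p}{|x|^p}\le A\,\G\int|\nabla v|^p\qquad\mbox{for all }v\in C^1_c(\R^d\setminus\{0\}).
$$
The optimality of \eqref{classical-H} forces $A\,\G\ge|p/(d-p)|^p$. As \eqref{classical-H} is invariant under dilations, the same bound holds if $u$ is subject to the support conditions of \eqref{NS-H}.

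In case $ii)$, use radial functions $v=f(t(x))$ with $f\in C_c^1((\ln2,\infty))$, where $t$ is as in Step 2 of Section~\ref{sec-H}, and take $r$ small. In case $iii)$, do the same with $R$ large. One obtains
$$
\int_0^\infty\frac{|f|^d}{t^d}\,dt\le A\,\Gamma_{d,d}\int_0^\infty|f'|^d\,dt.
$$
By dilation this extends to all $f\in C^1_c((0,\infty))$, whence $A\,\Gamma_{d,d}\ge(d/(d-1))^d$.

Finally, if \eqref{CKN} holds with $A$ in place of $1+\eps$, Lemma~\ref{lem-stair} gives \eqref{classical-CKN} with the constant $SA^{a/p}$. Hence $A\ge1$. The same argument applies to $I_\delta(u,\alpha)$ when $-d/p<\alpha<1$. \qed

\begin{remark}\label{rem-tower}
A remainder is needed in Theorem~\ref{thm-H} $i)$, even if the integral on the left is restricted to $\{|u|>\lambda\delta\}$ with $\lambda$ arbitrarily large. For $p<d$, take an integer $n>\lambda$ and $u=\delta\sum_{k=1}^n\one_{B_{r_k}}$, with $r_n=1$ and $r_k\ge2r_{k+1}$. Then $u=n\delta$ on $B_1$, whereas
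$$
I_\delta(u)\le C\delta^p\sum_{k=1}^{n-1}r_{k+1}^d\,r_k^{-p}.
$$
The sum is as small as we wish if $r_{n-1},\dots,r_1$ are successively chosen large. For $p>d$, use $u=\delta\sum_{k=1}^n\one_{\R^d\setminus B_{r_k}}$ with $r_n=1$ and $r_{n-1},\dots,r_1$ successively small.
\end{remark}

\end{document}
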